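# Convergence to a single orbit and soliton resolution for the Klein–Gordon field in discrete space-time coupled to a nonlinear oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comech proved that finite energy solutions of the Klein–Gordon equation on a space-time lattice, coupled to a polynomial oscillator, converge weakly to the set of solitary waves. We prove that in every dimension each solution converges, uniformly in space, to one solitary wave up to phases. We also prove soliton resolution in the energy norm: for all solutions if $n\ge5$, and for $n\le4$ whenever the limit avoids an explicit countable set of orbits. No smallness, stability or Fermi golden rule hypothesis is needed. Finally, we replace Comech's restriction on the time step by one with the optimal constant.

## 1. Introduction

### The model

Fix $n\ge1$, $m,\tau>0$, and a real polynomial $W$ of degree $p+1\ge2$ with positive leading coefficient. Put
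$$\mu=1+\frac{\tau^2m^2}2,\qquad \omega_m=\arccos\frac1\mu,\qquad P=\frac{\tau^2}2W,\qquad B(s,s')=\frac{P(s)-P(s')}{s-s'} .$$
Let $(Af)_X=\frac1{2n}\sum_{|Y-X|=1}f_Y$ on $\ell^2(\mathbb Z^n)$. The equation of [1], the Strauss–Vazquez scheme with grid ratio $1/\sqrt n$, is
$$\mu(\psi^{T+1}+\psi^{T-1})-2A\psi^T=-B\big(|\psi_0^{T+1}|^2,|\psi_0^{T-1}|^2\big)(\psi_0^{T+1}+\psi_0^{T-1})\,\delta_0 .\tag{1}$$
A *solution* satisfies (1), with $\psi^T\in\ell^2$, for all $T\in\mathbb Z$. The Cauchy problem is uniquely solvable for small $\tau$ [1], but we do not use uniqueness. Pairing (1) with $\psi^{T+1}-\psi^{T-1}$ shows that
$$\mu(\|\psi^{T+1}\|^2+\|\psi^T\|^2)-2\operatorname{Re}\langle A\psi^T,\psi^{T+1}\rangle+P(|\psi_0^{T+1}|^2)+P(|\psi_0^T|^2)$$
is conserved. Hence solutions are bounded in $\ell^2$. By reversibility we only consider $T\to+\infty$.

A *free wave* is a solution of (1) with $B=0$. It has the form $e^{iT\Omega}f_++e^{-iT\Omega}f_-$, where $\Omega=\arccos(A/\mu)$.

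### Previous results

Komech and Komech [2] proved attraction to the set of solitary waves for the continuous one-dimensional model, by applying the Titchmarsh convolution theorem to limit trajectories. They pointed out that their theorem leaves open whether a solution can drift along this set forever. Comech [1] proved weak attraction to the set of solitary waves for (1), for small $\tau$ and $\omega_m<\pi/(4p+4)$. To my knowledge this is the best previous result for (1).

Later work extends the method to other equations and nonlinearities [3, 4, 5]. A decomposition into one solitary wave and a free wave is known for related models when the data are close to a solitary wave, for example [6]. For large data and Schrödinger-type equations, one knows decompositions into a free wave and an unidentified part, which is compact if $n\ge5$ and only weakly localized in low dimensions [7, 8].

### New results

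Define
$$R(x)=\frac1{\langle(x-A)^{-1}\delta_0,\delta_0\rangle},\qquad k(\omega)=\frac{R(\mu\cos\omega)}{\cos\omega},\qquad g_\omega=R(\mu\cos\omega)(\mu\cos\omega-A)^{-1}\delta_0$$
for $|\omega|\le\omega_m$. Then $g_\omega(0)=1$. The function $g_\omega$ lies in $\ell^2$ exactly when $|\omega|<\omega_m$ or $n\ge5$.

Equation (1) splits into independent equations on the two sublattices where $T+X_1+\dots+X_n$ is even or odd. An *even* or *odd elementary wave* equals $c\,g_\omega(X)e^{i\omega T}$ on the corresponding sublattice and zero on the other. Here either $c=0$, or $g_\omega\in\ell^2$ and
$$P'(s)=-k(\omega),\qquad s=|c|^2 .$$
Its *orbit* is the set of its phase rotations. The one-, two- and four-frequency waves of [1] are the sums of an even and an odd elementary wave.

For a nonzero wave and $|\lambda|\le\omega_m-|\omega|$, put
$$u_\pm=\cos(\omega\pm\lambda)\big(k(\omega\pm\lambda)-k(\omega)\big),\quad \beta=sP''(s)\cos\omega\cos\lambda,\quad \Delta(\lambda)=u_+u_-+\beta(u_++u_-).$$
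The positive zeros of $\Delta$ are the internal frequencies of the linearized equation.

**Definition.** A nonzero elementary wave is *regular* if $0<|\omega|<\omega_m$, $P''(s)\ne0$, $\Delta''(0)\ne0$, and every zero $\nu\in(0,\omega_m-|\omega|]$ of $\Delta$ satisfies $\pm\omega_m\notin\omega+\nu\mathbb Z$. The zero wave is *regular* if one of the following holds:

- (Z1) $-P'(0)\notin[k(\omega_m),k(0)]$;
- (Z2) $n\le2$, $P'(0)=0$, and $P'(s)\ge0$ for small $s>0$;
- (Z3) $n\ne2$ and $k(\omega_m)<-P'(0)<k(\omega_m/3)$.

Regular waves are allowed to be unstable and to have internal modes.

**Theorem 1.** *Assume $\omega_m<\pi/(4p+2)$.*

**(a)** *For every solution there are an even elementary wave $S_{\rm e}$, an odd elementary wave $S_{\rm o}$, and real phases $\gamma_{\rm e},\gamma_{\rm o}$ with increments tending to zero, such that*
$$\psi^T=e^{i\gamma_{\rm e}(T)}S_{\rm e}^T+e^{i\gamma_{\rm o}(T)}S_{\rm o}^T+\mathcal R^T,\qquad \|\mathcal R^T\|_{\ell^q}\to0\quad(2<q\le\infty).$$

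**(b)** *If $n\ge5$, or if $S_{\rm e}$ and $S_{\rm o}$ are regular, there is a free wave $\psi_{\rm free}$ with $\|\mathcal R^T-\psi^T_{\rm free}\|_{\ell^2}\to0$.*

**(c)** *All but countably many orbits are regular.*

*The constant is optimal. For every $n$, $p$ and $\omega_m>\pi/(4p+2)$, statement (a) fails for some $W$ of degree $p+1$.*

Since $\mathcal R^T$ is bounded in $\ell^2$, part (a) contains the attraction theorem of [1], and it excludes drift.

**Corollary 2.** *Let $\omega_m<\pi/(4p+2)$. The conclusion of (b) holds for every solution in each of these cases:*

1. *$n\ge5$.*
2. *$P'\ge0$ on $[0,\infty)$.*
3. *$n\in\{1,3,4\}$, $P''>0$ on $(0,\infty)$, and $P'(0)>-k(\omega_m/3)$; if $n=3,4$, also $P'(0)\ne-k(\omega_m)$.*

Case 3 includes one-dimensional cubic equations with a continuum of solitary waves. I do not know whether (b) holds at non-regular orbits when $n\le4$. The endpoint $\omega_m=\pi/(4p+2)$ and the continuous model are not treated here.

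The main obstacle is energy at the edges of the continuous spectrum, which could be exchanged with the solitary wave indefinitely. Section 5 excludes this near regular waves. It uses radiation damping of internal modes, a mechanism going back to [9, 10] that normally requires a Fermi golden rule hypothesis. Here a degree count shows that radiation always occurs at some finite order.

Until Section 8 we assume $\omega_m<\pi/(4p+2)$; in particular $\omega_m<\pi/6$. By the splitting and a time shift, we may assume that **$\psi$ is supported on the even sublattice**.

## 2. Reduction to the origin

Let $A'$ be the compression of $A$ to $\ell^2(\mathbb Z^n\setminus0)$. Put $v=A\delta_0$ and $\Omega'=\arccos(A'/\mu)$. Let $\sigma$ be the spectral measure of $A'$ at $v$. It is even, because the lattice is bipartite. Schur's formula gives
$$R(x)=x-\int_{-1}^1\frac{d\sigma(a)}{x-a}.\tag{2}$$

**Lemma 3.** *$R$ extends continuously to the closed upper half-plane. On $(-1,1)$ we have $\operatorname{Im}R(x+i0)>0$, except at $x=0$ when $n=2$. The function $k$ is even, and on $(-\omega_m,\omega_m)$ it is analytic with $0<k<\mu$. Moreover $k'<0$ on $(0,\omega_m)$, and $k$ has no analytic extension across $\pm\omega_m$. Finally, $k(\omega_m)=0$ if and only if $n\le2$.*

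*Proof.* For $n=1$, $R=\sqrt{x^2-1}$. For $n=2$ we use the classical formula $1/R=\frac2{\pi x}\mathbf K(1/x)$, where $\mathbf K$ is the complete elliptic integral as a function of the modulus. It gives
$$\frac1{R(x+i0)}=\frac2\pi\Big(\operatorname{sgn}(x)\mathbf K(x)-i\mathbf K\big(\sqrt{1-x^2}\big)\Big),\qquad0<|x|<1,\tag{3}$$
with logarithmic singularities at $0,\pm1$.

For $n\ge3$, the function $1/R=-i\int_0^\infty e^{ixt}J_0(t/n)^n\,dt$ is continuous up to the real axis, and nonzero for real $|x|\ge1$. Its imaginary part there is $-\pi$ times a convolution of $n$ arcsine densities, and this convolution is positive on $(-1,1)$.

By (2), $R(x)/x=1-\int(x^2-a^2)^{-1}d\sigma$ is less than $1$ and has positive derivative for $x>1$. An analytic extension of $R$ across $1$ would be real just to the left of $1$, contradicting $\operatorname{Im}R>0$. ∎

Thus $\sigma$ has the continuous density $\pi^{-1}\operatorname{Im}R$. On the orthogonal complement of the cyclic subspace of $v$ we have $A'=A$. So $A'$ is absolutely continuous.

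Put
$$r(\lambda)=R(\mu\cos(\lambda-i0)),\qquad K=e^{i\lambda}r,\qquad\varrho=|\operatorname{Im}r|.$$
Both $K$ and $\varrho$ are continuous on $\mathbb R/\pi\mathbb Z$. This circle is the disjoint union of three sets:

- the gap $\mathcal G=(-\omega_m,\omega_m)$;
- the open set $\mathcal C=\{\varrho>0\}$;
- the set of thresholds $\Theta$, consisting of $\pm\omega_m$ and, when $n=2$, also $\pi/2$.

Scalar sequences are indexed by $t\in2\mathbb Z$, and extended by zero to odd times when needed. We write $\hat f(\lambda)=\sum f(t)e^{-i\lambda t}$ and $f_T=1_{t\le T}f$. The spectrum $\operatorname{sp}f$ is the support of $\hat f$. A *symbol* is a function $a$ on $\mathbb R/\pi\mathbb Z$, and $a(D)$ is its Fourier multiplier. Smooth symbols act on sequences of polynomial growth.

Let $H$ be $A$ or $A'$, and $\Omega_H=\arccos(H/\mu)$. Suppose
$$\mu(\phi^{T+1}+\phi^{T-1})-2H\phi^T=2f(T)u\qquad(T\ge1)\tag{4}$$
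for a fixed vector $u$. Then
$$e^{\mp iT\Omega_H}\big(\phi^{T+1}-e^{\mp i\Omega_H}\phi^T\big)=\text{const}_\pm+\frac2\mu\sum_{0<t\le T}f(t)e^{\mp it\Omega_H}u.\tag{5}$$
These two quantities determine $\phi^T$, since $\sin\Omega_H$ is invertible.

**Lemma 4.** *In (4), let $f$ be bounded. Let $\kappa$ be a smooth symbol vanishing near $\pm$ the support of the spectral measure of $\Omega_H$ at $u$. Suppose the two series in (5) converge when $f$ is replaced by $(1-\kappa)(D)f$. Then $\phi^T$ equals $e^{iT\Omega_H}\phi_++e^{-iT\Omega_H}\phi_-$ plus a precompact sequence.*

*Proof.* The vector-valued function $\kappa(\lambda)(\mu\cos\lambda-H)^{-1}u$ is smooth and $2\pi$-periodic. Its multiplier, applied to $f$, gives a precompact solution of (4) with source $\kappa(D)f$. Subtract it and apply (5). ∎

Let $z(t)=\psi_0^t$ for even $t>0$, and $z(t)=0$ for $t\le0$. Define
$$y(t)=\tfrac12\big(z(t)+z(t+2)\big),\qquad b(t)=B\big(|z(t)|^2,|z(t+2)|^2\big),\qquad F=by .$$
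The sequence $\psi^{T+1}$ solves (4) with $(H,f,u)=(A,-F,\delta_0)$. The restriction $\phi$ of $\psi$ to $\mathbb Z^n\setminus0$ solves (4) with $(A',z,v)$. By the spectral theorem,
$$\Big\|\sum_tf(t)e^{\mp it\Omega'}v\Big\|^2\asymp\int|\hat f|^2\varrho .\tag{6}$$
Since $\phi$ is bounded, (5) gives
$$\sup_T\int|\widehat{z_T}|^2\varrho<\infty.\tag{7}$$

At the origin, (1) reads $\mu y+F=\langle\phi^{t+1},v\rangle$ for $t>0$. Write $\phi$ as a homogeneous solution plus the retarded convolution of $z$, whose symbol is $(\mu\cos\lambda-A')^{-1}v$ for $\operatorname{Im}\lambda<0$. By (2),
$$K(D)z+F=h.\tag{8}$$
Here $h=0$ for $t<0$. For $t>0$, $h$ agrees with a sequence whose Fourier transform lies in $\varrho^{1/2}L^2$. In particular $h\in\ell^2$.

The value $K(D)f(t)$ involves only $f(t')$ with $t'\le t+2$. So $K(D)$ acts on bounded sequences that decay rapidly at $-\infty$, and commutes there with smooth multipliers. From (7) and (8) we get
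$$a(D)z,\ a(D)F\in\ell^2\quad\big(a\in C_c^\infty(\mathcal C)\big),\qquad\quad \kappa(D)F+(\kappa k)(D)y\in\ell^1\quad\big(\kappa\in C_c^\infty(\mathcal G)\big).\tag{9}$$

## 3. Limit trajectories

A *limit trajectory* is a pointwise limit $\psi_\infty$ of $\psi^{t+\cdot}$ along even times $t\to\infty$. Every such sequence of times has a subsequence producing one, and $\psi_\infty$ is an $\ell^2$-bounded solution.

We follow the strategy of [1, 2]. It rests on Titchmarsh's theorem: for nonzero compactly supported distributions on $\mathbb R$, convex hulls of supports add under convolution [11, Theorem 4.3.3].

**Proposition 5.** *Every limit trajectory is an even elementary wave.*

*Proof.* Form $z_\infty,F_\infty$ from $\psi_\infty$ on all of $2\mathbb Z$. By (9), $\operatorname{sp}z_\infty$ avoids $\mathcal C$. For $n=2$ it also avoids $\pi/2$. Indeed, for smooth $a$ supported near $\pi/2$, (3) and (7) bound $a\widehat{z_T}$ in $L^{3/2}$, so $a(D)z\in\ell^3$. Thus $\operatorname{sp}z_\infty\subset\overline{\mathcal G}$.

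Let $a$ be smooth and vanish near $\operatorname{sp}z_\infty$. By (9), $a(D)F_\infty$ has spectrum in the finite set $\Theta$. The time convolution $a(D)\psi_\infty$ vanishes at the origin, so it solves the homogeneous equation for $A'$. Hence
$$a(D)F_\infty(t)=\langle(a(D)\psi_\infty)^{t+1},v\rangle$$
is in $\ell^2$, and therefore zero. This proves $\operatorname{sp}F_\infty\subset\operatorname{sp}z_\infty$.

Restriction to $2\mathbb Z$ is a spectrum-preserving bijection between bounded functions on $\mathbb R$ and bounded sequences, when the spectra are compact subsets of $(-\pi/2,\pi/2)$. Let $Z$ be the function extending $z_\infty$, and assume $Z\neq0$. Define $Y$ and $b$ on $\mathbb R$ from $Z$ by the formulas above. Then $\operatorname{sp}Y=\operatorname{sp}Z$.

The product $bY$ has spectrum in $|\lambda|\le(2p+1)\omega_m<\pi/2$, and it restricts to $F_\infty$. So $\operatorname{sp}(bY)\subset\operatorname{sp}Y$. By Titchmarsh's theorem $\operatorname{sp}b\subset\{0\}$, so $b$ is constant.

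It follows that $P(|Z|^2)-b|Z|^2$ is $2$-periodic. Its spectrum lies in $|\lambda|\le(2p+2)\omega_m<\pi$, so it is constant. Since $\deg P\ge2$, $|Z|^2$ is constant. Titchmarsh's theorem for $Z\bar Z$ gives $Z=ce^{i\omega t}$.

Let $S$ be a weak limit point of $L^{-1}\sum_{l=1}^Le^{-2i\omega l}\psi_\infty^{\,\cdot+2l}$. It has the same values at the origin as $\psi_\infty$, solves (1), and satisfies $S^{T+2}=e^{2i\omega}S^T$. Then $f=S^0+e^{-i\omega}S^1\in\ell^2$ satisfies
$$(\mu\cos\omega-A)f=-P'(|c|^2)\,c\cos\omega\,\delta_0,\qquad f(0)=c .$$
As $A$ has no eigenvalues, $f=cg_\omega$ and $P'(|c|^2)=-k(\omega)$. So $S$ is an elementary wave. If $Z=0$, take $S=0$.

The difference $\psi_\infty-S$ is a free wave vanishing at the origin. It is therefore orthogonal to every $A^j\delta_0$. It also lies in the closed span of these vectors, because the component of $\psi^T$ orthogonal to that span is a free wave and tends weakly to zero. Hence $\psi_\infty=S$. ∎

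Put
$$\zeta(t)=z(t+2)\overline{z(t)} .$$
On an elementary wave this is the constant $se^{2i\omega}$, which determines the orbit. Proposition 5 gives $\zeta(t+2)-\zeta(t)\to0$. Our aim is to prove that $\zeta$ converges.

## 4. The linearized spectrum

**Lemma 6.** *For $0<\lambda\le\omega_m-|\omega|$ we have $u_++u_-<0$. If $\omega\ne0$ and $P''(s)\ne0$, then $\Delta$ has at most one zero in $(0,\omega_m-|\omega|)$, and it is simple.*

*Proof.* We may take $\omega\ge0$. Put $x=\mu\cos\omega$ and $G(\xi)=R(\xi)-\xi R(x)/x$. Then $u_\pm=G(\mu\cos(\omega\pm\lambda))$. By (2), $G$ is concave on $[1,\infty)$ and negative on $[1,x)$. So $u_++u_-\le2G(x\cos\lambda)<0$.

Let $\omega>0$. The product $u_+u_-$ has the sign of $\lambda-2\omega$. At a zero of $\Delta$ it has the sign of $P''(s)$. Thus all zeros lie strictly on one side of $2\omega$. They solve
$$\cos\lambda\,(u_+^{-1}+u_-^{-1})=-\big(sP''(s)\cos\omega\big)^{-1}.$$
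It suffices to show that the left side has nonzero derivative.

The odd function $G$ maps the upper half-plane to itself and grows linearly. By the Herglotz representation,
$$\frac1{G(\xi)}=\int\frac{d\varsigma(\alpha)}{\xi-\mu\cos\alpha}.$$
Here $\varsigma$ is a finite positive measure on $\{\omega,\pi-\omega\}\cup[\omega_m,\pi-\omega_m]$. It is invariant under $\alpha\mapsto\pi-\alpha$ and has an atom at $\pi-\omega$. Use this symmetry and the identity
$$\sum_\pm\frac1{\cos(\omega\pm\lambda)-\cos\alpha}=\frac1{\sin\alpha}\sum_\pm\frac{\sin(\alpha\pm\omega)}{\cos\lambda-\cos(\alpha\pm\omega)} .$$
We obtain
$$\cos\lambda\,(u_+^{-1}+u_-^{-1})=\frac2\mu\int\frac{\sin(\alpha-\omega)}{\sin\alpha}\,\frac{\cos^2\lambda}{\cos^2\lambda-\cos^2(\alpha-\omega)}\,d\varsigma(\alpha).$$
For $\lambda\ne2\omega$ in our interval, the derivative with respect to $\cos^2\lambda$ is strictly negative. ∎

Where $|\omega|<\omega_m$ and $P''(s)\ne0$, the nonzero orbits locally form an analytic arc $s=s(\omega)$, with $P''(s)s'=-k'$. Define the charge, up to normalization, by
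$$Q(\omega)=s(\omega)\cos^2\omega\;k'(\omega).$$
Taylor expansion of $u_\pm$ gives
$$\tfrac12\Delta''(0)=-\cos^2\omega\,k'^2+sP''(s)\cos\omega\,(\cos\omega\,k''-2\sin\omega\,k')=P''(s)\,Q'(\omega).\tag{10}$$

**Proof of Theorem 1(c).** Each $\omega$ corresponds to finitely many $s$, and each $s$ to at most two $\omega$. So only finitely many orbits have $\omega\in\{0,\pm\omega_m\}$ or $P''(s)=0$.

Suppose $Q$ equals a constant $Q_0$ on an arc. Then $Q_0\ne0$, and by analyticity $P'\big(Q_0/(\cos^2\omega\,k'(\omega))\big)=-k(\omega)$ on a whole half of the gap. This is impossible as $\omega\to0$. By (10), only countably many orbits have $\Delta''(0)=0$.

It remains to treat the resonances. By the symmetry $\omega\mapsto-\omega$, we may fix $j\ge1$ and consider
$$\nu=\frac{\omega_m-\omega}j,\qquad\omega\in I_j=\Big(-\frac{j-1}{j+1}\omega_m,\ \omega_m\Big).$$
With $u_\pm$ evaluated at $\lambda=\nu$, the function
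$$\Phi(\omega)=-\frac{u_+u_-}{(u_++u_-)\cos\omega\cos\nu}$$
is analytic on $I_j$. A resonant orbit solves
$$P'(s)=-k(\omega),\qquad sP''(s)=\Phi(\omega).$$
Suppose this happens for uncountably many $\omega$. Then the resultant in $s$ of these two equations vanishes identically. So there is a solution $s(\omega)\in\mathbb C$ for every $\omega\in I_j$, and these solutions are bounded.

*Case $j\ge2$.* Let $\omega'$ be $\omega_m/(2j+1)$ or $-\omega_m/(2j-1)$. Both lie in $\overline{I_j}$. At these points $\nu=2|\omega'|$, so one of $u_\pm$ vanishes and $\Phi=O(|\omega-\omega'|)$.

Let $s(\omega)\to s_0$ along a sequence $\omega\to\omega'$, and let $q$ be the order of the zero of $P'-P'(s_0)$ at $s_0$. Since $k'(\omega')\ne0$, we have $|s-s_0|^q\asymp|\omega-\omega'|$. If $s_0\ne0$, this gives $|\Phi|\asymp|\omega-\omega'|^{1-1/q}$, a contradiction. Hence $s_0=0$, and $k(\omega')=-P'(0)$ at both points. This contradicts the monotonicity of $k$.

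*Case $j=1$.* As $\omega\downarrow0$, both $u_\pm$ tend to a negative number, and $\Phi$ has a nonzero limit. So all limit points of $s(\omega)$ are simple roots of $P'+k(0)$. Thus, for each small $\omega$, $\Phi(\omega)$ is the value of one of finitely many functions analytic at $0$. Hence $\Phi$ extends analytically across $0$.

So does $u_+$, because $\omega+\nu=\omega_m$. Therefore so does $u_-$. Since $\omega-\nu=2\omega-\omega_m$, the function $k$ extends analytically across $-\omega_m$. This contradicts Lemma 3. ∎

## 5. The threshold estimate

Let $J=(t_1,t_2]$ run through a sequence of finite intervals of $2\mathbb Z$ with $t_1\to\infty$. Their lengths are arbitrary. We write $\|\cdot\|_J$ for the $\ell^2(J)$ norm, and $o(1)$ refers to this sequence.

Call a bounded sequence $f$ *null* if $\sup_{t\in J}|f(t+l)|\to0$ for each fixed $l$. Put
$$f^*(t)=\sum_l\langle l\rangle^{-3}|f(t+l)|,\qquad\langle l\rangle=1+|l|.$$
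Convolution with a kernel having a finite first absolute moment preserves null sequences. By dominated convergence, its commutator with $1_J$ or $1_{t\le t_1}$, applied to a null sequence, is $o(1)$ in $\ell^1$. So for null $f$ and smooth $a$,
$$\|a(D)f\|_J\le\|a\|_\infty\|f\|_J+o(1),\qquad\|f^*\|_{\ell^q(J)}\le C\|f\|_{\ell^q(J)}+o(1).\tag{11}$$

We first replace $K$ by a smooth symbol.

**Lemma 7.** *Let $\chi,\tilde K$ be smooth symbols. Assume $0\le\chi\le1$, $\chi=1$ near $\Theta$, $|\tilde K-K|\le\eta$, and $\tilde K=K$ on $\mathcal G\cap\{\chi\ne1\}$. Put $\tilde h=\tilde K(D)z+F$. If $\chi(D)z$ is null, then*
$$\|\tilde h\|_J\le\eta\|\chi(D)z\|_J+o(1).$$

For given $\chi$, such a $\tilde K$ exists for every $\eta>0$.

*Proof.* Put $f=\chi(D)z$. By (8) and (9), $\tilde h-(\tilde K-K)(D)f\in\ell^2$. Since $K(D)$ looks only one step ahead, on $J$ we have
$$(\tilde K-K)(D)f=(\tilde K-K)(D)(1_Jf)-K(D)f_{t_1}+o_{\ell^2}(1).$$
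It remains to show that $\|K(D)f_{t_1}\|_J\to0$.

The value $(e^{i\lambda}\bar r)(D)f(t)$ involves only $f(t')$ with $t'\ge t$. So on $J$ we may replace $K$ by $e^{i\lambda}(r-\bar r)$, which gives
$$\|K(D)f_{t_1}\|_J\le C\|\varrho\,\widehat{f_{t_1}}\|_{L^2}.$$
The sequence $f$ satisfies (7), because $f_T-\chi(D)z_T$ is bounded in $\ell^1$.

Given $\epsilon>0$, choose $\theta\in C_c^\infty(\mathcal C)$ with $0\le\theta\le1$ and $\theta=1$ where $\varrho\ge\epsilon$. Split $f=f'+f''$ with $f'=\theta(D)f\in\ell^2$. Then $f'_{t_1}\to f'$ in $\ell^2$, so $\|K(D)f'_{t_1}\|_J\to0$. For $f''$, the preceding bound and the commutator estimate give
$$\|K(D)f''_{t_1}\|_J\le C\|\varrho(1-\theta)\widehat{f_{t_1}}\|_{L^2}+o(1)\le C\sqrt\epsilon+o(1).\qquad∎$$

**Proposition 8.** *Let $(\omega_*,s_*)$ be a regular nonzero orbit, and $\zeta_*=s_*e^{2i\omega_*}$. There are $\delta>0$ and $\chi,\tilde K$ as in Lemma 7, with $\chi=0$ near $\omega_*$, such that the following holds. If $|\zeta-\zeta_*|\le\delta$ on the intervals $J$, then $\chi(D)z$ and $\tilde h$ are null, and*
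$$\|\chi(D)z\|_J+\|\tilde h\|_J\to0.$$

*Proof.* By complex conjugation assume $\omega_*>0$.

**Step 1: choice of cutoffs.** Suppose $\Delta$ has a zero $\nu\in(0,\omega_m-\omega_*)$. Let $N\ge1$ be the largest integer with
$$\omega_*+N\nu\le(2p+1)\omega_m .$$
Put $Z_j=\{j'\nu:j'\in\mathbb Z,\ |j'|\le j\}$. If there is no such zero, put $N=1$ and $Z_1=\{0\}$. The set $\omega_*+Z_N$ lies in $(-\pi/2,\pi/2)$, and by regularity it avoids $\Theta$.

Extend $u_\pm$, and hence $\Delta$, to all $\lambda$ by
$$u_+=r(\omega+\lambda)-k(\omega)\cos(\omega+\lambda),\qquad u_-=\overline{r(\omega-\lambda)}-k(\omega)\cos(\omega-\lambda).$$
Set
$$L_\omega(\lambda)=e^{i\lambda}\begin{pmatrix}u_++\beta&\beta\\\beta&u_-+\beta\end{pmatrix},\qquad\det L_\omega=e^{2i\lambda}\Delta,\qquad L_*=L_{\omega_*}.$$

Let $E$ be the compact set of $\lambda$ such that $\omega_*\pm\lambda$ are not both in $\mathcal C$. We claim that on $E$ the function $\det L_*$ vanishes only at $Z_1$.

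If exactly one of $\omega_*\pm\lambda$ is in $\mathcal C$, then $\lambda\ne\pi/2$, so $\beta\ne0$. Exactly one of $u_\pm$ is real, say $u_-$. Then $\Delta=u_+(u_-+\beta)+\beta u_-\ne0$.

If neither is in $\mathcal C$, then neither equals $\pi/2$, since $\pi/2+2\omega_*\in\mathcal C$. So $|\lambda|\le\omega_m-\omega_*$, and the claim follows from Lemma 6 and regularity.

Choose $\chi$ so that $\operatorname{supp}\chi-\omega_*$ avoids $Z_N$ and the zeros of $\det L_*$. Let $C_0$ bound $\|L_*^{-1}\|$ on this set. Define $\tilde L_\omega$ using $e^{-i\lambda}\tilde K$ in place of $r$. Note that $\tilde L_*=L_*$ near $Z_1$. Take $\eta<1/(5C_0)$ so small that

- $\|\tilde L_*^{-1}\|\le2C_0$ on $\operatorname{supp}\chi-\omega_*$, and
- $\det\tilde L_*\ne0$ on $E\setminus Z_1$.

Choose a real $\theta\in C_c^\infty(\mathcal C)$ that equals $1$ near $(\omega_*+Z_N)\cap\mathcal C$, and near $\omega_*\pm\lambda$ for every zero $\lambda\notin Z_1$ of $\det\tilde L_*$. Put
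$$e=\tilde h^*+(\theta(D)z)^* .$$
For small $\delta$, Proposition 5 shows that $\chi(D)z$ and $\tilde h$ are null. By (9) and (11),
$$\|e\|_J\le C\|\tilde h\|_J+o(1).\tag{12}$$

**Step 2: freezing the wave at time $t$.** Let $\mathcal M\subset\mathbb C^3$ be the closure of the set of triples $(c,ce^{2i\omega},ce^{4i\omega})$ coming from elementary waves. Near our orbit it is a smooth surface. Let $d_0(t)$ be the distance from $(z(t),z(t+2),z(t+4))$ to $\mathcal M$. Let $(c_t,\omega_t)$ label a nearest point, and put $d=d_0^*$. By Proposition 5, $d(t)\to0$.

Fix a large $t$ with $|\zeta(t)-\zeta_*|\le\delta$, and write $\omega=\omega_t=\omega_*+O(\delta)$. Define $w$ by
$$z(t+l)=c_te^{i\omega l}(1+w(l)),\qquad\mathbf w=(w,\bar w).$$
For sequences in $l$, the notation $O_*(\varepsilon)$ means a bound by $C\varepsilon\langle l\rangle^C$, with $C$ independent of $t$ and of small $\delta$. The notation $o_*$ has the corresponding meaning as $t\to\infty$. Such bounds multiply, and they are preserved by bounded families of smooth multipliers. Below, $d$ and $e$ are evaluated at $t$.

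We claim $\mathbf w=O_*(d)$. Let $\Sigma=\sum_{|l'|\le|l|}d_0(t+l')\le\langle l\rangle^3d$. If $\Sigma$ exceeds a small fixed constant, boundedness of $w$ suffices. Otherwise, use that consecutive triples overlap in two entries:
$$|c_{t'+2}-c_{t'}e^{2i\omega_{t'}}|+|c_{t'}|\,|\omega_{t'+2}-\omega_{t'}|\le C\big(d_0(t')+d_0(t'+2)\big).$$
So $|c_{t'}|$ stays bounded below between $t$ and $t+l$. Summing twice gives $|w(l)|\le C\langle l\rangle\Sigma$, which proves the claim.

Expand $\tilde K(D)z+F=\tilde h$, divide by $c_te^{i\omega(l+1)}$, and adjoin the conjugate equation. This gives
$$\tilde L_\omega(D)\mathbf w+\mathcal N=(g,\bar g),\qquad g(l)=\frac{\tilde h(t+l)}{c_te^{i\omega(l+1)}}=O_*(e).\tag{13}$$
Here $\mathcal N=\mathcal N_\omega(\mathbf w)$ is a polynomial in $\mathbf w(l),\mathbf w(l+2)$ with no terms of degree below two. Its coefficients are smooth in $\omega$. By the definition of $e$,
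$$\theta(\omega+D)w=O_*(e),\qquad\theta(\omega-D)\bar w=O_*(e).\tag{14}$$

**Step 3: localization in frequency.** Let $1\le j\le N$. For smooth $a$ supported off $Z_j$, and $\delta$ small, we claim
$$a(D)\mathcal N=O_*(d^{j+1}+de),\qquad a(D)\mathbf w=O_*(d^{j+1}+e).\tag{15}$$
The bounds are uniform for bounded families of symbols supported in a fixed compact set.

The first bound implies the second. Indeed, split $a$ into a part supported where $\tilde L_*$ is invertible and a part supported where $\theta(\omega_*\pm\lambda)=1$ locally. Apply (13) to the first part and (14) to the second.

For $j=1$, the first bound follows from $\mathcal N=O_*(d^2)$. For $j\ge2$ we use induction. Take a narrow, real, even bump $\varphi$ equal to $1$ near $0$, and write
$$\mathbf w=\sum_{|j'|<j}\mathbf w_{j'}+\mathbf w',\qquad\mathbf w_{j'}=\varphi(D-j'\nu)\mathbf w .$$
All pieces are $O_*(d)$. By induction, $\mathbf w_{j'}=O_*(d^{|j'|}+e)$ and $\mathbf w'=O_*(d^j+e)$.

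Expand $\mathcal N$ into monomials in these pieces. Each has at least two factors. A monomial containing $\mathbf w'$ is therefore $O_*(d^{j+1}+de)$. The same holds for a monomial whose indices satisfy $|j_1|+|j_2|+\dots>j$. Every other monomial has spectrum close to $Z_j$, so $a(D)$ annihilates it if $\varphi$ is narrow enough. This proves (15).

**Step 4: the internal mode must radiate.** We claim that for every $\epsilon>0$, if $\delta$ is small and $t$ is large, then
$$d_0(t)\le\epsilon\, d(t)\qquad\text{or}\qquad d(t)^N\le C_\epsilon\, e(t).\tag{16}$$
Otherwise there are times $t\to\infty$ with $\zeta(t)\to\zeta_*$, $d_0>\epsilon d$ and $e=o(d^N)$.

Decompose $\mathbf w=\sum_{|j|\le N}\mathbf w_j+\mathbf w'$ as above, keeping only $j=0$ if there is no internal mode. By (15), $\mathbf w'=o_*(d^N)$. Along a subsequence,
$$\mathbf w_j/d^{\max(1,|j|)}\to\mathbf v_j$$
pointwise, with uniform polynomial bounds. From (13), $\tilde L_*(D)\mathbf v_0=0$.

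Suppose there is an internal mode. We show that $\mathbf v_1=0$. For $1\le j\le N$, apply $\varphi(D-j\nu)$ to (13), divide by $d^j$, and pass to the limit. A monomial can survive only if its indices satisfy $\sum_a\max(1,|j_a|)\le j$. Since the points of $Z_N$ are distinct modulo $\pi$, it must also satisfy $\sum_aj_a=j$. So all its indices are positive, and
$$\tilde L_*(D)\mathbf v_j+\varphi(D-j\nu)\mathcal N_j=0.\tag{17}$$
Here $\mathcal N_j$ is the coefficient of $\xi^j$ in $\mathcal N_{\omega_*}\big(\sum_{j'=1}^N\xi^{j'}\mathbf v_{j'}\big)$.

By induction, each $\mathbf v_j$ is a pure exponential:
$$\mathbf v_j(l)=(\alpha_j^+,\alpha_j^-)\,e^{ij\nu l}.$$
For $j=1$ this holds because $\nu$ is a simple zero of $\Delta$. For $j\ge2$, either $\tilde L_*(j\nu)$ is invertible and we use (17), or (14) gives $\mathbf v_j=0$. In particular the factor $\varphi(D-j\nu)$ in (17) can be dropped.

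Put $\alpha_0^\pm=1$, and let $j_\pm$ be the largest $j\in[0,N]$ with $\alpha_j^\pm\ne0$. By (14),
$$j_\pm\nu\le\omega_m\mp\omega_* .\tag{18}$$
Define polynomials in $\xi$ by
$$V_\pm(l)=e^{\pm i\omega_*l}\sum_{j=0}^N\alpha_j^\pm\xi^je^{ij\nu l},\qquad U=s_*V_+V_- .$$
The first row of (17) says that the coefficients of $\xi,\dots,\xi^N$ vanish in
$$\tilde K(D)V_+(l)+B\big(U(l),U(l+2)\big)\,\frac{V_+(l)+V_+(l+2)}2 .$$

Suppose $j_++j_-\ge1$, and put $N_0=(p+1)j_++pj_-$. Then $N_0>j_+$, and $N_0\le N$ by (18). The first term has degree at most $j_+$. The coefficient of $\xi^{N_0}$ in the second term is a nonzero multiple of
$$\cos(\omega_*+j_+\nu)\sum_{a=0}^pe^{2ia(j_++j_-)\nu}.$$
This is nonzero by (18), since $0<(p+1)(j_++j_-)\nu\le(2p+2)\omega_m<\pi$. The contradiction shows $\mathbf v_1=0$. By conjugation, $\mathbf v_{-1}=0$.

In all cases, therefore, $\mathbf w/d\to\mathbf v_0=(v_0,\bar v_0)$, and $\mathbf v_0$ has spectrum near $0$. Consider any polynomially bounded solution of $\tilde L_*(D)\mathbf v=0$ with spectrum near $0$. Its first component is affine in $l$, since $\Delta$ has an exactly double zero at $0$. This component determines the second, since $\beta(0)\ne0$. So the solution space has complex dimension at most two.

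Differentiating the family of waves in phase and in frequency gives two independent solutions, with first components $i$ and $il+s'(\omega_*)/(2s_*)$. Hence $v_0$ is a real combination of these. Thus the limiting error at $l=0,2,4$ is tangent to $\mathcal M$. It is also normal to $\mathcal M$, because we chose nearest points. So it vanishes, and $d_0/d\to0$. This contradiction proves (16).

Since $d_0\le d$, (16) gives $d_0\le\epsilon d+C_\epsilon' e^{1/N}$. Apply (11) with $q=2N$, fix $\epsilon$ small, and absorb. We obtain
$$\|d^N\|_J\le C\|e\|_J+o(1).\tag{19}$$

**Step 5: conclusion.** Let $M_\omega(\lambda)=\chi(\omega+\lambda)\tilde L_\omega(\lambda)^{-1}$. Since $\chi(\omega)=0$, we have $\chi(D)z(t)=c_t[\chi(\omega+D)w](0)$. By (13),
$$\chi(\omega+D)\mathbf w=M_\omega(D)\big((g,\bar g)-\mathcal N\big).$$
By (15), the term $\mathcal N$ contributes $O(d^{N+1}+de)$. The contributions of $g$ and $\bar g$ to $\chi(D)z(t)$ have moduli $|a_{1,\omega}(D)\tilde h(t)|$ and $|a_{2,\omega}(D)\tilde h(t)|$, where
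$$a_{1,\omega}(\lambda)=(M_\omega)_{11}(\lambda-\omega),\qquad a_{2,\omega}(\lambda)=\overline{(M_\omega)_{12}(\omega-\lambda)} .$$
Replacing $\omega$ by $\omega_*$ in these symbols costs $O(\delta e)$. The resulting symbols are independent of $t$ and bounded by $2C_0$. By (11), (12), (19) and $d\to0$,
$$\|\chi(D)z\|_J\le\big(4C_0+C\delta+o(1)\big)\|\tilde h\|_J+o(1).$$
Take $C\delta<C_0/2$. Since $5C_0\eta<1$ and each $J$ is finite, Lemma 7 finishes the proof. ∎

## 6. Proof of Theorem 1(a)

**Convergence of $\zeta$.** The limit set of $\zeta$ is connected, because $\zeta$ is bounded and its increments tend to zero. Suppose it is not a point. Then it is uncountable. By part (c) it contains the label $\zeta_*$ of a regular nonzero orbit.

For small $\delta$ there are then intervals $J=(t_1,t_2]$, with $t_1\to\infty$, such that
$$|\zeta-\zeta_*|\le\delta\ \text{ on }J,\qquad\zeta(t_1)\to\zeta_*,\qquad\zeta(t_2)\to\zeta',\qquad|\zeta'-\zeta_*|=\delta .$$
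The orbit $\zeta'$ lies on the same arc as $\zeta_*$ and has a frequency $\omega'\ne\omega_*$. By (10), $Q(\omega')\ne Q(\omega_*)$ for small $\delta$. We show that these charges are equal.

Let $\mathcal U=\mathcal C\cup\operatorname{int}\{\chi=1\}$. By Proposition 8, (9), (11) and $F=\tilde h-\tilde K(D)z$,
$$\|a(D)y\|_J+\|a(D)F\|_J\to0\qquad\text{for all }a\in C_c^\infty(\mathcal U).$$
Choose a real $\kappa\in C_c^\infty(\mathcal G)$ with $\operatorname{supp}(1-\kappa)\subset\mathcal U$. Choose a real $\kappa_1\in C_c^\infty(\mathcal U)$ equal to $1$ on this support. The sequence $f=(1-\kappa)(D)F$ is null, and $f=\kappa_1(D)f$. The $\ell^1$ commutator estimate gives
$$\sum_J\bar yf=\sum_J\overline{\kappa_1(D)y}\,f+o(1)\to0 .$$
Since $\bar yF=b|y|^2$ is real, (9) now yields
$$\operatorname{Im}\sum_J\bar y\,(\kappa k)(D)y\to0.\tag{20}$$

Let $a_l=\overline{a_{-l}}$ be the convolution kernel of $\kappa k$. The left side of (20) equals $\mathcal Q(t_2)-\mathcal Q(t_1)$, where
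$$\mathcal Q(T)=\operatorname{Im}\sum_{t\le T<t'}\overline{y(t)}\,a_{t-t'}\,y(t').$$
This sum converges absolutely and passes to limit trajectories. On a wave with frequency near $\omega_*$ it equals
$$s\cos^2\omega\sum_{l>0}\frac l2\operatorname{Im}(a_{-l}e^{i\omega l})=-\frac14s\cos^2\omega\;k'(\omega)=-\frac14Q(\omega).$$
So (20) gives $Q(\omega')=Q(\omega_*)$, a contradiction. Hence $\zeta$ converges.

All limit trajectories now lie in the orbit of one wave $S$. If $S=0$, take $\gamma=0$. Otherwise, for large even $t$, choose $\gamma(t)=\gamma(t+1)$ so that $z(t)$ and $e^{i\gamma(t)}S_0^t$ have the same argument. By Proposition 5, $\psi^T-e^{i\gamma(T)}S^T\rightharpoonup0$, and $\gamma$ can be chosen with increments tending to zero.

**Uniform convergence.** Free waves tend to zero in $\ell^\infty$. This follows from stationary phase and density, since the analytic dispersion relation has nondegenerate Hessian at the origin, hence almost everywhere.

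Let $\theta\in C_c^\infty(\mathcal C)$ be even, with $0\le\theta\le1$. The sequence $\theta(\Omega)\psi^{T+1}$ solves (4) with $f=-F$ and $u=\theta(\Omega)\delta_0$. The vector $u$ has bounded spectral density. Apply Lemma 4 with $1-\kappa\in C_c^\infty(\mathcal C)$ equal to $1$ near $\operatorname{supp}\theta$; the series converge by (9). So $\theta(\Omega)\psi^T$ is a free wave plus a precompact sequence.

By Cauchy–Schwarz in the spatial Fourier variable,
$$\|(1-\theta(\Omega))\psi^T\|_\infty\le C\|(1-\theta(\Omega))\delta_0\|_2 ,$$
and the right side can be made arbitrarily small. Therefore
$$\lim_{L\to\infty}\limsup_{T\to\infty}\sup_{|X|>L}|\psi_X^T|=0 .$$
Together with weak convergence, this gives convergence in $\ell^\infty$. Interpolation gives it in $\ell^q$ for $q>2$. ∎

## 7. Proof of Theorem 1(b)

It suffices to show that $\psi^T$ is a free wave plus a precompact sequence. After subtracting $e^{i\gamma(T)}S^T$, the precompact part tends to zero weakly, hence in norm.

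### Dimensions $n\ge5$

We use the double Duhamel argument, as in Tao [7]. Let $U=e^{\pm i\Omega}$. All critical points of the dispersion relation are nondegenerate, so $\langle U^l\delta_0,\delta_0\rangle=O(|l|^{-n/2})$.

The sums $M_T=\sum_{t\le T}F(t)U^{-t}\delta_0$ are bounded by (5). Testing against the vectors $U^l\delta_0$ shows that they have a weak limit $M_\infty$. By (5), it suffices to prove that $V_T=U^T(M_T-M_\infty)$ is precompact. We have
$$\langle V_T,U^{T'}M_{T'}\rangle=-\sum_{l'\le0<l}F(T+l)\overline{F(T'+l')}\,\langle U^{l'-l}\delta_0,\delta_0\rangle .$$
For $n\ge5$ this series has a summable majorant independent of $T,T'$.

Given times tending to infinity, pass to a subsequence on which $F(T+\cdot)$ converges pointwise and $V_T\rightharpoonup V$. Along it, the series has a joint limit as $T,T'\to\infty$. The iterated limit is $\|V\|^2$, because $U^TM_\infty\rightharpoonup0$. The diagonal limit is $\lim\|V_T\|^2$, because $\langle V_T,U^TM_\infty\rangle\to0$. Hence $V_T\to V$ in norm.

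### Reduction for regular limits

It suffices to verify the hypothesis of Lemma 4 for $(H,f,u)=(A',z,v)$. Indeed, $A-(A'\oplus0)$ has rank two, so $\Omega-(\Omega'\oplus\frac\pi2)$ is trace class by the Cauchy integral formula. The Kato–Rosenblum theorem [12, Theorem XI.8] states that wave operators exist on the absolutely continuous subspace for trace class perturbations. So each $e^{\pm iT\Omega'}\phi_\pm$ is a free wave plus $o(1)$ in $\ell^2$.

By (6) and (9), each of the following conditions is therefore sufficient:

- **(I)** $\chi(D)z\in\ell^2$ for some smooth $\chi$ equal to $1$ near $\Theta$. Take $\kappa=(1-\chi)1_{\mathcal G}$.
- **(II)** $\widehat{z_T}$ converges in $L^2(\varrho)$. Take $\kappa=0$.

If the limit is regular and nonzero, Proposition 8 applies to every sequence of intervals $J$. The Cauchy criterion gives (I).

It remains to treat the case $z(t)\to0$. Put $b_0=P'(0)$, so that $b(t)\to b_0$.

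### Cases (Z1) and (Z2)

Pair (8) with $\frac12(z_T+z_T(\cdot+2))$ and take real parts. The term containing $h$ is bounded by (7). Since $K(D)$ looks only one step ahead,
$$\frac1\pi\int_0^\pi q\,|\widehat{z_T}|^2\,d\lambda+\sum_{t\le T}(b-b_0)|y|^2=O(1),\qquad q=\cos\lambda\,(\operatorname{Re}r+b_0\cos\lambda).$$

In case (Z1), $q$ has a fixed strict sign near $\overline{\mathcal G}$. Elsewhere $\varrho\ge c|\cos\lambda|$. So $\pm q+C\varrho\ge c\cos^2\lambda$ for one choice of sign. By (7),
$$c\sum_{t\le T}|y|^2\le C+\sum_{t\le T}|b-b_0||y|^2 .$$
Hence $y\in\ell^2$. Thus $\widehat{z_T}$ is bounded in $L^2(\mathrm w)$ with $\mathrm w=\cos^2\lambda+\varrho$.

In case (Z2), the explicit formulas for $R$ give $q\ge0$. Also $b(t)\ge0=b_0$ for large $t$. Thus $\widehat{z_T}$ is bounded in $L^2(\mathrm w)$ with $\mathrm w=q+\varrho$.

In both cases $\mathrm w$ is continuous and positive off $\Theta$. Near each $\lambda_0\in\Theta$ it is comparable to $1$, to $|\lambda-\lambda_0|^{1/2}$, or to $1/\log(1/|\lambda-\lambda_0|)$. So it is a Muckenhoupt $A_2$ weight. For such weights, the Fourier series of every function in $L^2(\mathrm w)$ converges in that space [13]. A weak limit point of $\widehat{z_T}$ has Fourier coefficients $z(t)$. Hence $\widehat{z_T}$ converges in $L^2(\mathrm w)$, which gives (II).

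### Case (Z3)

For a real constant $c$ write $K_c=K+ce^{i\lambda}\cos\lambda$, and define $\tilde K_c$ likewise. The symbol $K_{b_0}$ vanishes only at two simple zeros $\pm\omega_0$, where $\omega_m/3<\omega_0<\omega_m$. The points $\pm3\omega_0,\dots,\pm(2p+1)\omega_0$ are distinct and lie in $\mathcal C$.

Choose $\theta\in C_c^\infty(\mathcal C)$ equal to $1$ near these points. Choose $\chi$ as in Lemma 7, vanishing near them and near $\pm\omega_0$. Let $C_0=\max_{\operatorname{supp}\chi}|K_{b_0}|^{-1}$. Take $\eta<1/(3C_0)$ so small that $\tilde K_{b_0}$ has no additional zeros.

Let the intervals $J$ be arbitrary, and define $e$ as in Step 1. Put
$$\mathcal E(t)=e(t)+\sup_l\langle l\rangle^{-6}|b(t+l)-b(t)|\,|y(t+l)| .$$
The sequences $z,\tilde h,e,\mathcal E$ tend to zero, so they are null, and (12) holds.

We have $\tilde K_{b(t)}(D)z(t+\cdot)=O_*(\mathcal E)$. For large $t$, this symbol is $\cos2\lambda-\cos2\omega$ times a uniformly smooth and invertible symbol, where $\omega=\omega(t)\to\omega_0$. Solving the resulting second-order recurrence gives
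$$z(t+l)=z^\circ(l)+O_*(\mathcal E),\qquad z^\circ(l)=c_+e^{i\omega l}+c_-e^{-i\omega l},\qquad c_\pm\to0 .$$
Form $y^\circ,b^\circ$ from $z^\circ$, and write
$$y^\circ=y_+e^{i\omega l}+y_-e^{-i\omega l},\qquad b^\circ=\sum_{|j|\le p}\alpha_je^{2ij\omega l},\qquad\alpha_{-j}=\bar\alpha_j,\qquad|y_\pm|=|c_\pm|\cos\omega .$$
Since $b-b_0$ is at least quadratic in $z$, the sequences shifted by $t$ satisfy
$$b=b^\circ+o_*(\mathcal E),\qquad(b-b_0)y=(b^\circ-b_0)y^\circ+o_*(\mathcal E).\tag{21}$$

Apply $\theta(D)$ to the equation $(b-b_0)y=\tilde h-\tilde K_{b_0}(D)z$. The result is $O_*(e)$. Isolating the frequencies $\pm(2j+1)\omega$ in (21) gives, with $\alpha_{p+1}=0$,
$$|\alpha_jy_++\alpha_{j+1}y_-|+|\bar\alpha_jy_-+\bar\alpha_{j+1}y_+|\le Ce+o(\mathcal E),\qquad1\le j\le p .$$
By downward induction, $|\alpha_j|\max_\pm|y_\pm|\le Ce+o(\mathcal E)$ for all $j\ne0$.

Let $\nabla f=f(\cdot+2)-f$. Put $\mathcal A=\sum_\pm|\varphi(D\mp\omega_0)z|$, with a narrow bump $\varphi$. Both $\mathcal A(t)$ and $\mathcal A(t+2)$ equal $|c_+|+|c_-|+O(\mathcal E(t))$. So, for large $t$,
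$$|y|\le\mathcal A+C\mathcal E,\qquad|\nabla\mathcal A|\le C\mathcal E,\qquad\mathcal A|\nabla b|\le Ce+o(\mathcal E).$$
In the definition of $\mathcal E$, telescope $b$ and $\mathcal A$ for $|l|\le t/2$, and use boundedness for $|l|>t/2$. This gives
$$\mathcal E\le e+(\mathcal A\nabla b)^*+C(\nabla b)^*\mathcal E^*+Ct^{-6}.$$
Since $\nabla b\to0$, (11), (12) and absorption yield $\|\mathcal E\|_J\le C\|\tilde h\|_J+o(1)$.

Finally,
$$\chi(D)z=(\chi/\tilde K_{b_0})(D)\big(\tilde h-(b-b_0)y\big).$$
By (21) and the choice of $\chi$, the last term contributes $o(\mathcal E)$. Hence
$$\|\chi(D)z\|_J\le(2C_0+o(1))\|\tilde h\|_J+o(1).$$
Lemma 7 gives $\|\chi(D)z\|_J\to0$, and (I) follows. ∎

**Proof of Corollary 2.** Case 1 is part of the theorem, so let $n\le4$. In case 2 there are no nonzero waves, and (Z1) or (Z2) holds by Lemma 3.

In case 3, one of (Z1)–(Z3) holds. Every nonzero wave has $k(\omega)=-P'(s)<k(\omega_m/3)$, so $|\omega|>\omega_m/3$. For $0<\lambda\le\omega_m-|\omega|$ we then have $\lambda<2|\omega|$. Lemma 6 gives $\Delta(\lambda)<u_+u_-<0$. Letting $\lambda\to0$ gives $\Delta''(0)\le-2\cos^2\omega\,k'(\omega)^2<0$. So every wave is regular. ∎

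## 8. Optimality of the constant

Let $\omega=\pi/(4p+2)<\omega_m$. Put $\psi_X^T=g_\omega(X)\cos\omega T$ on the even sublattice, and zero elsewhere. This solves (1) with $B$ replaced by the constant $-k(\omega)$.

The numbers $s_j=|\psi_0^{2j}|^2=\cos^2\frac{\pi j}{2p+1}$ take exactly the $p+1$ values $s_0,\dots,s_p$. For $\epsilon>0$ define
$$P(s)=-k(\omega)s+\epsilon\prod_{j=0}^p(s-s_j)+\text{const},\qquad P(0)=0 .$$
If $s_j\ne s_{j+1}$, then $B(s_j,s_{j+1})=-k(\omega)$. If $s_j=s_{j+1}$, then $j\equiv p\pmod{2p+1}$ and $\psi_0^{2j}+\psi_0^{2j+2}=0$, so the value of $B$ is irrelevant. Hence $\psi$ solves (1) with $W=2P/\tau^2$.

The sequence $|\psi_0^{2j}|$ is periodic and nonconstant, so (a) fails. The classification of solitary waves in [1] fails as well, since every wave listed there has $|\psi_0^{2j}|$ constant. Because $k(\omega)<\mu$, the uniqueness criterion of [1, Appendix A] holds in this example for small $\epsilon$. ∎
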